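\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\eps}{\varepsilon}

\title[Sublinear bilipschitz equivalence and products]{Sublinear bilipschitz equivalence and a short proof of the product theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the product theorem of Grayevsky and Pallier for sublinear bilipschitz equivalences. As in their work, the topological splitting theorem of Kapovich, Kleiner and Leeb provides a splitting of the asymptotic cones. We bring this splitting back to the spaces through a single inequality, proved by doubling the radius of a ball. Euclidean factors need no separate treatment. As an application of the inequality, we show that the error term is of the same order as that of the original equivalence when the cones of the factors are nontranslatable.
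\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sublinear bilipschitz equivalences come from Cornulier's work on the large-scale geometry of Lie groups \cite{Cor11,Cor19}. They are defined like quasiisometries, except that the additive error may grow sublinearly with the distance to a basepoint. Cornulier showed that, at the cost of a logarithmic error, a connected Lie group can be replaced with a solvable group of a particularly simple form.

The new group may be a direct product even when the original one is not. Grayevsky and Pallier \cite{GP} used this to separate quasiisometry classes of solvable Lie groups. Their main tool is a sublinear version of the theorem of Kapovich, Kleiner and Leeb on quasiisometries of products \cite[Theorem B]{KKL}. The purpose of this paper is to give a simpler proof of it.

\subsection{Main results}

All spaces are pointed, and $|x|$ is the distance from $x$ to the basepoint. Products carry the $\ell^2$ metric, and $\pi_i$ is the projection to the factor of index $i$. We fix a function $u\colon \mathbf R_{\geqslant 0}\to\mathbf R_{\geqslant 1}$ which is subadditive, nondecreasing and \emph{sublinear}, meaning that $u(t)/t\to 0$ as $t\to\infty$. Maps $f$ and $g$ are \emph{$O(v)$-close} if $d(f(x),g(x))\leqslant Cv(|x|)$ for some constant $C$ and all $x$. The remaining terms are defined in Section~\ref{sec:product}. Among the spaces of coarse type I are the non-elementary hyperbolic groups, and among those of coarse type II are the irreducible symmetric spaces of noncompact type and higher rank \cite{KKL,KL}.

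\begin{theoremintro}[{Grayevsky and Pallier, \cite[Theorem A]{GP}}]\label{thm:A}
Consider products of geodesic spaces $X=M\times\prod_{i=1}^n X_i$ and $Y=N\times\prod_{j=1}^m Y_j$. Assume that each $X_i$ and each $Y_j$ has coarse type I or II, that the asymptotic cones of $M$ are homeomorphic to $\mathbf R^p$, and that those of $N$ are homeomorphic to $\mathbf R^q$. If $\phi\colon X\to Y$ is an $O(u)$-bilipschitz equivalence, then $p=q$ and $n=m$. Furthermore, there are a permutation $\sigma$ of $\{1,\dots,n\}$ and a subadditive nondecreasing sublinear function $v$ with the following properties.
\begin{enumerate}
\item\label{item:factors} For $1\leqslant i\leqslant n$ there is an $O(u)$-bilipschitz equivalence $\phi_i\colon X_i\to Y_{\sigma(i)}$ such that $\pi_{\sigma(i)}\circ\phi$ and $\phi_i\circ\pi_i$ are $O(v)$-close.
\item\label{item:product} The product $\overline\phi\colon\prod_{i=1}^n X_i\to\prod_{j=1}^n Y_j$ of the maps $\phi_i$ is an $O(u)$-bilipschitz equivalence, and $\overline\pi\circ\phi$ and $\overline\phi\circ\overline\pi$ are $O(v)$-close. Here $\overline\pi$ is the projection to the product of the factors of indices $1,\dots,n$.
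\end{enumerate}
\end{theoremintro}

Theorem~\ref{thm:A} follows from a statement about arbitrary geodesic factors. In it, the factors of index $0$ play the role of $M$ and $N$.

\begin{definition}\label{def:split}
Let $\tau$ be a permutation of $\{1,\dots,n\}$. A map $F\colon\prod_{i=0}^n Z_i\to\prod_{i=0}^n W_i$ \emph{splits along $\tau$} if there are bijections $F_i\colon Z_i\to W_{\tau(i)}$ such that
\[ \pi_{\tau(i)}\circ F=F_i\circ\pi_i \qquad (1\leqslant i\leqslant n). \]
Nothing is required of $\pi_0\circ F$.
\end{definition}

\begin{theoremintro}\label{thm:B}
Let $\phi\colon X=\prod_{i=0}^n X_i\to Y=\prod_{i=0}^n Y_i$ be an $O(u)$-bilipschitz equivalence between products of geodesic spaces. Assume that the map induced by $\phi$ on each $u$-admissible cone splits along some permutation, which may depend on the cone. Then conclusions \eqref{item:factors} and \eqref{item:product} of Theorem~\ref{thm:A} hold for some permutation $\sigma$ and some subadditive nondecreasing sublinear function $v$.
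\end{theoremintro}

When $X_0$ and $Y_0$ are points, this is \cite[Theorem C]{GP}, the core of that paper. When $n=1$, it is \cite[Proposition 2.22]{GP}, which handles the Euclidean factors and whose proof is omitted there. We prove Theorem~\ref{thm:B} from the definitions. To deduce Theorem~\ref{thm:A} we use one outside result, which is also taken as given in \cite{GP}.

\begin{theorem}[{Topological splitting, \cite[Theorem 5.1]{KKL}}]\label{thm:KKL}
Let $Z_1,\dots,Z_n$ and $W_1,\dots,W_m$ be geodesic spaces, each of type I or II, and let
\[ F\colon \mathbf R^p\times\prod_{i=1}^n Z_i\longrightarrow\mathbf R^q\times\prod_{j=1}^m W_j \]
be a homeomorphism. Then $p=q$, $n=m$, and there are a permutation $\tau$ and homeomorphisms $F_i\colon Z_i\to W_{\tau(i)}$ such that $\pi_{\tau(i)}\circ F=F_i\circ\pi_i$ for $1\leqslant i\leqslant n$.
\end{theorem}

The proof in \cite{GP} adapts that of \cite[Lemma 2.7]{KKL}. Pairs of points that differ in one coordinate are sorted into three classes, according to how much their distance shrinks in a given factor of $Y$. Five passages to cones, together with a propagation along geodesics and from fiber to fiber, show that the class of a well-separated pair does not depend on the pair \cite[Lemma 2.16]{GP}. Two more passages to cones give the surjectivity of $\phi_i$ and the sublinear error.

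We work instead with all pairs of points in a ball at once. We attach to the ball one number, which measures how far $\pi_{\sigma(i)}\circ\phi$ is from being an $L$-bilipschitz function of the $i$-th coordinate, where $L$ is the bilipschitz constant of $\phi$. On a large ball this number is either close to $0$ or at least about $1/L$. It at most doubles when the radius is halved, so it cannot cross the gap. The result is the inequality of Proposition~\ref{prop:main}, and Theorem~\ref{thm:B} follows from it with no further use of cones.

\begin{remark}
Several ingredients are borrowed. That the splitting of the cones forces a gap at large scales is an idea of \cite{KKL}. The use of $u$-admissible cones for this problem, the definition of $\phi_i$, the auxiliary points in the proof of surjectivity, and the use of a concave majorant come from \cite{GP}. Rescaling at a critical radius, or at a nearly extremal point as in the appendix, is a familiar device in blow-up arguments; see for instance \cite{Brody}.
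\end{remark}

In Theorem~\ref{thm:B} one cannot always take $v=u$ \cite[Example 1.8]{GP}. Following \cite{KKL}, call a pair of metric spaces $(Z,W)$ \emph{nontranslatable} if no two distinct homeomorphisms $Z\to W$ are at bounded distance from each other. The question whether nontranslatability gives an $O(u)$ error is left open in \cite[Remark 1.7]{GP}. Our inequality shows that it does, when the condition is imposed on the cones of the factors.

\begin{theoremintro}\label{thm:C}
In Theorem~\ref{thm:B}, let $1\leqslant i\leqslant n$, and assume that $(Z,W)$ is nontranslatable for all asymptotic cones $Z$ of $X_i$ and $W$ of $Y_{\sigma(i)}$. Then $\pi_{\sigma(i)}\circ\phi$ and $\phi_i\circ\pi_i$ are $O(u)$-close.
\end{theoremintro}

\subsection{Organization of the paper}

Section~\ref{sec:product} contains the definitions and the proofs of Theorems~\ref{thm:B} and~\ref{thm:A}, in this order. Theorem~\ref{thm:C} is not needed for them and is proved in Appendix~\ref{app:error}.

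\section{The product Theorem~\ref{thm:A}}\label{sec:product}

We first recall the two standard notions involved, $O(u)$-bilipschitz equivalences and their cone maps. The argument proper is in \S\ref{sec:proofB}.

\subsection{Preliminaries}

Since $u$ is subadditive, nondecreasing and at least $1$, a bound $s=O(t+1)$ implies $u(s)=O(u(t))$. We use this without further mention.

\begin{definition}
Let $L\geqslant 1$. A map $\phi\colon X\to Y$ is an \emph{$(L,u)$-bilipschitz embedding} if there is $c>0$ such that, for all $x,x'\in X$,
\begin{equation}\label{eq:sbe}
L^{-1}d(x,x')-cu(|x|\vee|x'|)\leqslant d\big(\phi(x),\phi(x')\big)\leqslant Ld(x,x')+cu(|x|\vee|x'|),
\end{equation}
where $\vee$ denotes the maximum. It is an \emph{$O(u)$-bilipschitz equivalence}, with bilipschitz constant $L$, if in addition $c$ can be chosen so that every $y\in Y$ is within distance $cu(|y|)$ of some point of $\phi(X)$.
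\end{definition}

A change of basepoints only affects $c$, so we always base $Y$ at the image of the basepoint $o$ of $X$. Taking $x'=o$ in \eqref{eq:sbe} and using that $u$ is sublinear, we get
\begin{equation}\label{eq:size}
|\phi(x)|=O(|x|+1)\qquad\text{and}\qquad |x|=O(|\phi(x)|+1).
\end{equation}

\subsection{Going through cones}

Let $(x_k)$ be a sequence in $X$, let $r_k>0$ tend to infinity, and let $\omega$ be a nonprincipal ultrafilter on $\mathbf N$. On the set of sequences $(a_k)$ in $X$ with $d(a_k,x_k)=O(r_k)$, the formula $\lim_\omega d(a_k,b_k)/r_k$ defines a pseudometric. The associated metric space is the \emph{asymptotic cone} $\Cone_\omega(X,x_k,r_k)$, and $[a_k]$ denotes the class of $(a_k)$. A cone of a product is the product of the corresponding cones of the factors.

\begin{definition}
The cone $\Cone_\omega(X,x_k,r_k)$ is \emph{$u$-admissible} if $u(|x_k|)/r_k\to 0$.
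\end{definition}

The first assertion below is well known; see \cite{Pal} and \cite[Lemma 2.8]{GP}. We include its proof for completeness.

\begin{lemma}\label{lem:cones}
Let $\phi\colon X\to Y$ be an $O(u)$-bilipschitz equivalence with constant $L$. On a $u$-admissible cone, $\phi_\omega[a_k]=[\phi(a_k)]$ defines an $L$-bilipschitz bijection
\[ \phi_\omega\colon\Cone_\omega(X,x_k,r_k)\longrightarrow\Cone_\omega(Y,\phi(x_k),r_k). \]
If $X$ and $Y$ are products and $\phi_\omega$ splits, then its factor maps $F_i$ are $L$-bilipschitz.
\end{lemma}

\begin{proof}
If $t_k=O(|x_k|+r_k)$, then $u(t_k)=O\big(u(|x_k|)+u(r_k)\big)=o(r_k)$. So the additive errors in \eqref{eq:sbe} vanish in the limit, and $\phi_\omega$ is a well-defined $L$-bilipschitz embedding. Given $[y_k]$ in the target, choose $a_k$ with $d(\phi(a_k),y_k)\leqslant cu(|y_k|)$. By \eqref{eq:size}, both $|y_k|$ and $|a_k|$ are $O(|x_k|+r_k)$. Hence $d(\phi(a_k),y_k)=o(r_k)$, and $d(a_k,x_k)=O(r_k)$ by \eqref{eq:sbe}. Thus $\phi_\omega[a_k]=[y_k]$.

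If $\phi_\omega$ splits along $\tau$, it maps the fiber $\pi_i^{-1}(z)$ onto the fiber $\pi_{\tau(i)}^{-1}(F_i(z))$. The distance between two points of a factor is the distance between their fibers, so $F_i$ is $L$-bilipschitz.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}

Let $\phi$ be as in Theorem~\ref{thm:B}, with constants $L$ and $c$. The factors of $X$ and $Y$ are based at the coordinates of $o$ and $\phi(o)$.

Fix a nonprincipal ultrafilter $\omega_0$, and call $\Cone_{\omega_0}(X,o,2^k)$ the \emph{reference cone}. It is $u$-admissible, so its cone map splits along some permutation $\sigma$. Replacing the constant center $o$ with another point of $X$ changes neither this cone nor its cone map. Fix $i\in\{1,\dots,n\}$ and put
\[ j=\sigma(i),\qquad f=\pi_j\circ\phi\colon X\to Y_j. \]

\begin{proposition}\label{prop:main}
For every $\eps>0$ there is $C_\eps>0$ such that, for all $x,x'\in X$, the inequalities
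\begin{equation}\label{eq:main}
L^{-1}d(\pi_ix,\pi_ix')-E\leqslant d\big(f(x),f(x')\big)\leqslant L\,d(\pi_ix,\pi_ix')+E
\end{equation}
hold with $E=\eps\,d(x,x')+C_\eps u(|x|)$.
\end{proposition}

\begin{proof}
An unbounded geodesic space has points at every distance from any given point. In particular, a geodesic space is bounded if one of its cones is a point. If $X_i$ is bounded, the splitting of the reference cone therefore shows that $Y_j$ is bounded, and there is nothing to prove. Assume that $X_i$ is unbounded.

Let $e(x,x')$ be the least $E\geqslant 0$ for which \eqref{eq:main} holds. Writing $B(x,r)$ for the closed ball, set
\[ \Delta(x,r)=\frac1r\sup\big\{e(a,b) : a,b\in B(x,r)\big\}. \]
This is finite by \eqref{eq:size}. Since $B(x,r)\subseteq B(x,2r)$, we have
\begin{equation}\label{eq:doubling}
\Delta(x,r)\leqslant 2\Delta(x,2r).
\end{equation}

\smallskip\noindent\textbf{Step 1: the gap.}
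Let $\Cone_\omega(X,x_k,r_k)$ be $u$-admissible, and let its cone map split along $\tau$. We claim that
\begin{equation}\label{eq:gap}
\lim_\omega\Delta(x_k,r_k)=0\ \text{ if }\tau(i)=j,\qquad
\lim_\omega\Delta(x_k,r_k)\geqslant 1/L\ \text{ if }\tau(i)\neq j.
\end{equation}
If $\tau(i)=j$, then $\pi_j\circ\phi_\omega=F_i\circ\pi_i$, and $F_i$ is $L$-bilipschitz by Lemma~\ref{lem:cones}. So $\lim_\omega e(a_k,b_k)/r_k=0$ for all $a_k,b_k\in B(x_k,r_k)$. Apply this to pairs realizing at least half of the supremum.

If $\tau(i)\neq j$, let $b_k$ be obtained from $x_k$ by moving the $i$-th coordinate a distance $r_k$. The points $[x_k]$ and $[b_k]$ have the same coordinate of index $\tau^{-1}(j)$. Therefore $\lim_\omega d(f(x_k),f(b_k))/r_k=0$, and $\lim_\omega e(x_k,b_k)/r_k=1/L$.

\smallskip\noindent\textbf{Step 2: doubling the radius.}
Let $0<\eps<1/(2L)$. We claim that there is $K\geqslant 1$ such that $\Delta(x,r)\leqslant\eps$ whenever $r$ is a power of $2$ and $r\geqslant Ku(|x|)$.

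Otherwise, for each $k\geqslant 1$ there are $x_k\in X$ and a power of two $s_k\geqslant k\,u(|x_k|)$ with $\Delta(x_k,s_k)>\eps$. For each fixed $k$, Step 1 applied to the reference cone, centered at the point $x_k$, shows that $\Delta(x_k,r)\leqslant\eps$ for arbitrarily large powers of two $r$. Let $2r_k$ be the first such power after $s_k$. By \eqref{eq:doubling},
\[ \eps<\Delta(x_k,r_k)\leqslant 2\Delta(x_k,2r_k)\leqslant 2\eps<1/L. \]
But $r_k\geqslant s_k\geqslant k\,u(|x_k|)$, so $\Cone_{\omega_0}(X,x_k,r_k)$ is $u$-admissible. This contradicts \eqref{eq:gap} and proves the claim.

Given $x,x'\in X$, let $r$ be the least power of $2$ that is at least $d(x,x')+Ku(|x|)$. Then
\[ e(x,x')\leqslant\eps r\leqslant 2\eps\,d(x,x')+2\eps K u(|x|). \]
Since $\eps$ can be arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\iota\colon X_i\to X$ be the inclusion of the $i$-th factor through $o$, and put $\phi_i=f\circ\iota$. This map preserves basepoints.

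\smallskip\noindent\textbf{The embedding.}
Applied to $x=\iota z$ and $x'=\iota z'$ with $\eps=1/(2L)$, Proposition~\ref{prop:main} says that $\phi_i$ is a $(2L,u)$-bilipschitz embedding.

\smallskip\noindent\textbf{The error term.}
Applied to $x'=\iota\pi_ix$, it gives
\begin{equation}\label{eq:error}
d\big(f(x),\phi_i(\pi_ix)\big)\leqslant\eps\,d(x,\iota\pi_ix)+C_\eps u(|x|).
\end{equation}
Now $d(x,\iota\pi_ix)\leqslant|x|$ and $u$ is sublinear. So the right-hand side is at most $2\eps|x|+K_\eps$ for some $K_\eps\geqslant 1$, which we choose independent of $i$. Hence the left-hand side is at most $v(|x|)$, where
\[ v(t)=\inf_{\eps>0}\,(2\eps t+K_\eps). \]
The function $v$ is sublinear and nondecreasing. It is positive and concave, hence subadditive.

\smallskip\noindent\textbf{Surjectivity.}
Let $b\in Y_j$ and $\delta=d(b,\phi_i(X_i))$, so that $\delta\leqslant|b|$. Choose $z\in X_i$ with $d(b,\phi_i(z))\leqslant\delta+1$. Let $y\in Y$ be the point $\phi(\iota z)$ with its $j$-th coordinate replaced by $b$, and choose $x\in X$ with $d(\phi(x),y)\leqslant cu(|y|)$.

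We have $|\phi_i(z)|\leqslant 2|b|+1$. By \eqref{eq:size} for $\phi_i$ and for $\phi$, the numbers $|z|$, $|\phi(\iota z)|$, $|y|$, $|\phi(x)|$ and $|x|$ are, in turn, $O(|b|+1)$, with constants independent of $b$. So all the additive errors at these points are $O(u(|b|))$. Since $d(y,\phi(\iota z))\leqslant\delta+1$, the lower bound in \eqref{eq:sbe} gives
\[ d(x,\iota\pi_ix)\leqslant d(x,\iota z)\leqslant L\delta+O\big(u(|b|)\big). \]
Using \eqref{eq:error} with $\eps=1/(2L)$, we obtain
\[ \delta\leqslant d\big(b,f(x)\big)+d\big(f(x),\phi_i(\pi_ix)\big)\leqslant\frac\delta2+O\big(u(|b|)\big). \]
Thus $\delta=O(u(|b|))$, and $\phi_i$ is an $O(u)$-bilipschitz equivalence. This proves \eqref{item:factors}.

Finally, define $\overline\phi$ by $\pi_{\sigma(i)}\circ\overline\phi=\phi_i\circ\pi_i$ for $1\leqslant i\leqslant n$. Projections do not increase $|\cdot|$, and $u$ is nondecreasing. So \eqref{item:product} follows from \eqref{item:factors} coordinate by coordinate.
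\end{proof}

\begin{remark}
Taking $\eps$ small in the first step shows that any $L'>L$ is a bilipschitz constant for $\phi_i$ and for $\overline\phi$. The factors of index $0$ thus cause no loss in the constant; compare \cite[Remark 2.23]{GP}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:A}}

The following terms are those of \cite{KKL}. They enter the proof only through Theorem~\ref{thm:KKL}.

\begin{definition}
Two points of a geodesic space lie in the same \emph{leaf} if some path between them is contained in every path between them. The space has \emph{type I} if each leaf is a geodesically complete tree that branches everywhere. It has \emph{type II} if it is a thick irreducible Euclidean building of rank at least $2$ with transitive affine Weyl group. A geodesic space has \emph{coarse type} I, respectively II, if all its asymptotic cones have that type.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
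By Lemma~\ref{lem:cones}, the map induced by $\phi$ on any $u$-admissible cone is a homeomorphism. After identifying the cones of $M$ and $N$ with $\mathbf R^p$ and $\mathbf R^q$, Theorem~\ref{thm:KKL} applies to it. So $p=q$, $n=m$, and every such cone map splits. Apply Theorem~\ref{thm:B} with $X_0=M$ and $Y_0=N$.
\end{proof}

\appendix

\section{The error term for nontranslatable factors}\label{app:error}

We keep the notation of \S\ref{sec:proofB}. As in the case of quasiisometries \cite{KKL}, the aim is to turn a large error into two distinct homeomorphisms of cones at bounded distance.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $D(x)=d(f(x),\phi_i(\pi_ix))$, and suppose that the ratio $D(x)/u(|x|)$ is unbounded on $X$. Call \emph{slice} a subset of $X$ obtained by fixing all coordinates except the $i$-th. On a slice, $d(x,\iota\pi_ix)$ is constant, so the ratio is bounded there by \eqref{eq:error}. We can therefore choose slices $S_k$ and points $x_k\in S_k$ at which the ratio is at least $k$, and at least half of its supremum over $S_k$.

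Set $r_k=D(x_k)$. Then $k\,u(|x_k|)\leqslant r_k\leqslant v(|x_k|)$. It follows that the cone $\Cone_{\omega_0}(X,x_k,r_k)$ is $u$-admissible, that $|x_k|\to\infty$, and that $r_k=o(|x_k|)$. If $a_k\in S_k$ and $d(a_k,x_k)=O(r_k)$, then for large $k$ we have $|a_k|\leqslant 2|x_k|$, and so
\begin{equation}\label{eq:four}
D(a_k)\leqslant 2r_k\,\frac{u(|a_k|)}{u(|x_k|)}\leqslant 4r_k.
\end{equation}

Let $Z=\Cone_{\omega_0}(X_i,\pi_ix_k,r_k)$ and $W=\Cone_{\omega_0}(Y_j,f(x_k),r_k)$. Pass to the cone in Proposition~\ref{prop:main}, and then let $\eps\to0$. This shows that $\pi_j\circ\phi_{\omega_0}=F\circ\pi_i$ for an $L$-bilipschitz map $F\colon Z\to W$, which is onto because $\phi_{\omega_0}$ is. Next, $Z$ is $u$-admissible, and $W$ is unchanged if we center it at $\phi_i(\pi_ix_k)$. By Lemma~\ref{lem:cones}, $\phi_i$ induces a second homeomorphism $G\colon Z\to W$.

Every point of $Z$ has the form $[\pi_ia_k]$ with $(a_k)$ as in \eqref{eq:four}. At this point the distance between $F$ and $G$ is $\lim_{\omega_0}D(a_k)/r_k$. It is always at most $4$, and it equals $1$ for $a_k=x_k$. This contradicts the nontranslatability of $(Z,W)$.
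\end{proof}

\end{document}
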